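# Tails of width and extremal height distributions & covariance decay in two-dimensional KPZ growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-dimensional Kardar-Parisi-Zhang (KPZ) growth is identified in experiments through its width distribution, its extremal height distribution and its spatial covariance. The reference curves for all three are known only from simulations. We derive their tails rigorously for the KPZ equation in any dimension, from the single hypothesis that the global width is of order $t^\beta$. Put $\alpha=2\beta/(1+\beta)$ and $z=2-\alpha$. In the stationary regime, the width distribution has tail exponent $1/[2(1-\alpha)]$ and the extremal height distributions have tail exponent $1/(1-\alpha)$. The covariance decays with exponent $z/(z-1)$. Each exponent comes with matching upper and lower bounds. In two dimensions the first equals $0.82$, which accounts for the value $\approx0.8$ seen in simulations. We also prove the generalized Family-Vicsek scaling for the first two cumulants of the local width, and as an upper bound for all others, and we show that the log-normal description of that width fails in the right tail.

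## Introduction

The KPZ equation [1]
$$\partial_th=\nu\nabla^2h+\frac\lambda2(\nabla h)^2+\eta(x,t),\qquad x\in\mathbb R^d,\tag{1}$$
models a surface driven by a noise $\eta$, relaxed by a tension $\nu$, and growing at a speed that depends on its slope.

For $d=1$ its spatial statistics are well understood. The stationary profile is Brownian, so the squared width has an exponential tail [2] and the maximal relative height has a Gaussian one [3]. The covariance of the flat interface decays as the exponential of a cube [4].

For $d=2$ these quantities have become the standard tests of universality [5, 6]. Almeida, Ferreira, Ferraz and Oliveira [6] used them to show that CdTe films on polyimide reach KPZ scaling after a long pseudo-steady state. They also reported agreement with a generalized Family-Vicsek (FV) scaling and with log-normal width distributions, both proposed in [7]. Their KPZ reference curves are numerical. Simulations of periodic systems indicate a width distribution with tail close to $\exp(-x^{0.8})$ [8], and maximal heights have been fitted by generalized Gumbel laws [9]. We know of no derivation of these tails.

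Recent rigorous work in two dimensions concerns vanishing noise strength [10], not the strong-coupling regime of the experiments (see the survey [11]). In that regime, progress has mostly been conditional and has concerned percolation models:

- The relation $\alpha+z=2$ holds if the exponents exist in a strong sense [12].
- The sizes of mean corrections and of transverse increments can be controlled under concentration hypotheses [13, 14], or by isotropy in the plane [15].
- The one-point tail exponents predicted in [16] were obtained for planar models from assumptions on curvature and on a priori tails [17].

These results do not determine the tails of spatial observables.

Here we obtain those tails from the growth law of the width alone. We assume no scaling limit, no value of $\alpha$ or $z$, and no concentration estimate.

## Model and methods

We take $\nu>0$, $\lambda\ne0$ and a flat substrate. The noise is $\eta=\rho*\zeta$, where $\zeta$ is space-time white noise and the spatial kernel $\rho\ge0$ is smooth, compactly supported and not identically zero. Its strength is arbitrary. After rescaling, and possibly reflecting $h$, we have $\nu=1/2$ and $\lambda=1$. We fix the additive drift so that $e^h$ solves the Itô equation $\partial_tZ=\frac12\nabla^2Z+\eta Z$.

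Let $w(t)$ be the standard deviation of $h(0,t)$. For some $\beta\in(0,1/2]$ and all $t\ge1$, the two halves of our hypothesis are
$$\text{(H+)}\quad w(t)\le Ct^\beta,\qquad\qquad\text{(H−)}\quad w(t)\ge ct^\beta .$$
Together they express the power law measured in [6]. Condition (H+) always holds with $\beta=1/2$, by the Gaussian Poincaré inequality. We define
$$\alpha=\frac{2\beta}{1+\beta},\qquad z=\frac2{1+\beta},\qquad \xi=t^{1/z}.$$
That these are the roughness exponent, the dynamic exponent and the correlation length is part of what we prove.

As in a microscope image, a window of side $l$ is a cube of $l^d$ points of $\mathbb Z^d$, called pixels. Over these pixels, $w_2$ is the empirical variance of $h$, $m_+$ is the maximum minus the mean, and $m_-$ is the mean minus the minimum. Cumulants are written $\langle\cdot\rangle_c$. Positive constants $c,C$ depend only on $d$, $\rho$ and the hypotheses, and $a\asymp b$ means $cb\le a\le Cb$.

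The proofs use the directed polymer representation and are given in full in the Supplementary Information. They combine fractional moments [18], Galilean invariance and a Gaussian convexity theorem of Chen [19], which was also used in [10].

## Results and discussions

### Stationary fluctuations

Our main result concerns windows smaller than the correlation length.

**Theorem 1.** *Assume (H+) and (H−). Let $V$ be any of $\sqrt{w_2}$, $m_+$, $m_-$. For all large $l$, all $t\ge l^z$ and $1\le y\le l^{1/10}$,*
$$\exp\left(-Cy^{1/(1-\alpha)}\right)\le\mathbb P\left(V\ge y\,l^\alpha\right)\le C\exp\left(-cy^{1/(1-\alpha)}\right).\tag{2}$$
*Moreover $\mathbb E V^n\asymp l^{n\alpha}$ for each fixed $n\ge1$. The upper bounds need only (H+) and hold for all $t\ge1$.*

The cumulative tail of $x=w_2/l^{2\alpha}$ is therefore $\exp(-x^{1/[2(1-\alpha)]})$, up to constants in the exponent. The bounds pass to every limit point of the rescaled distributions, where they hold for all $y\ge1$.

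The following picture motivates the proof. A run of $k$ favorable time intervals, each of duration $\tau$, has probability $e^{-O(k)}$. It raises a mound of height $k\tau^\beta$ and radius $k\tau^{1/z}$. When the radius is $l$, the height is $k^{1-\alpha}l^\alpha$, which gives (2). The harder part is to show that nothing cheaper exists, however old the surface is.

Table 1 lists the resulting values. The width exponent $0.82$ agrees with the numerical $0.8$ of [8], although that estimate refers to periodic boundaries rather than windows. For $0<\alpha<1/2$ the extremal height tails lie strictly between exponential and Gaussian, so no generalized Gumbel law can describe them exactly.

| Tail of | Exponent | $d=1$, $\beta=1/3$ | $d=2$, $\beta=0.241$ | $\alpha=0.37(4)$ |
|---|---|---|---|---|
| $w_2$ | $1/[2(1-\alpha)]$ | 1 | 0.82 | 0.79(5) |
| $m_\pm$ | $1/(1-\alpha)$ | 2 | 1.64 | 1.6(1) |
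| covariance | $z/(z-1)$ | 3 | 2.64 | 2.6(1) |

**Table 1.** Exponents given by Theorems 1 and 2. The $d=1$ column reproduces [2–4]. The last two columns use the numerical $\beta$ and the CdTe value of $\alpha$ tabulated in [6].

An initial profile bounded by $b$ changes $h$ by at most $b$ at all times. Theorem 1 therefore also holds on a bounded rough substrate, once $l^\alpha\gg b$.

### Spatial covariance

Let $C_s(x,t)$ be the covariance of $h(0,t)$ and $h(x,t)$.

**Theorem 2.** *Assume (H+) and (H−). For all large $t$ and $|x|\le ct$,*
$$c\,t^{2\beta}e^{-C(|x|/\xi)^{z/(z-1)}}\le C_s(x,t)\le C\,t^{2\beta}e^{-c(|x|/\xi)^{z/(z-1)}}.\tag{3}$$
*The upper bound needs only (H+).*

This identifies $\xi$ as the correlation length and extends the cubic exponent of [4] to every dimension. The covariance exponent exceeds the extremal height exponent by exactly one. That relation involves no fitted parameter and can be tested on a single set of images.

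### Cumulant scaling and the log-normal approximation

For windows larger than $\xi$, put $N=(l/\xi)^d$. The generalized FV scaling [7] asserts that $\langle w_2^n\rangle_c$ is of order
$$l^{2n\alpha}(t/l^z)^{\gamma_n}=t^{2n\beta}N^{1-n},\qquad\gamma_n=2n\beta+(n-1)d/z .$$

**Theorem 3.** *Assume (H+) and (H−), and let $t$ and $N$ be large.*

*(a) For every $n$, $|\langle w_2^n\rangle_c|\le C_nt^{2n\beta}N^{1-n}$. For $n=1,2$ the reverse inequality also holds, with a smaller constant.*

*(b) If $N\le t^{1/4}$, then*
$$\mathbb P\left(w_2\ge2\,\mathbb Ew_2\right)\ge\exp(-CN^\kappa),\qquad\kappa=\frac2{(4+d)(1-\beta)}<1.\tag{4}$$

By (a), a log-normal variable with the mean and variance of $w_2$ has a logarithm of variance $O(1/N)$. It exceeds twice its mean with probability at most $e^{-cN}$. The true probability (4) is far larger, since $\kappa\approx0.44$ for $d=2$. The log-normal fits of [6, 7] can thus describe the center of the distribution, but not its right tail.

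## Summary and final discussions

We have shown that the power law of the global width determines the tails of the stationary width and extremal height distributions, the decay of the covariance, and the first cases of the generalized FV scaling. In [6] these properties were checked one by one against simulations. For Eq. (1) they now follow from the first measurement, with explicit exponents.

The results have limits. The two-sided bounds are conditional on (H±), which we do not prove, and we do not compute $\beta$. Only the upper bounds with $\beta=1/2$ are unconditional. We obtain neither the constants inside the exponentials nor the existence of limiting distributions. The lower bound in Theorem 3(a) is left open for $n\ge3$. Finally, the pseudo-steady state of [6] is attributed to grain dynamics, which Eq. (1) does not contain, and we do not model it.

# Supplementary Information

Hypothesis (H+) is assumed throughout, and (H−) only where stated.

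## 1. Polymer representation

Let $B$ be a Brownian motion, $p_s$ the heat kernel and $D=\int\rho^2$. For a time interval $J$ put
$$\mathcal E_J(B)=\int_J\eta(s,B_s)\,ds-\tfrac12D|J|.$$
By the Feynman-Kac formula [20] and time reversal, the field $h(\cdot,t)$ has the law of
$$H(x)=H_t(x)=\log E_x\,e^{\mathcal E_{[0,t]}(B)} .$$
Let $G_J(x,y)$ be the same quantity for a Brownian bridge from $x$ to $y$ over $J$. We call these variables *free energies*, and use the same name when paths are restricted or part of $\mathcal E$ is deleted. Write $\Phi_F(q)=q^{-1}\log\mathbb Ee^{qF}$ and $\Phi_F(0)=\mathbb EF$. We use five facts.

**Shear invariance.** For continuous deterministic $g$, the field $\eta(s,x+g(s))$ has the law of $\eta$. Hence the law of $G_J(x,y)$ depends only on $|J|$. We write $G_t$ for such a variable with $|J|=t$.

**Convexity.** If $F$ is a convex function of a standard Gaussian vector and has all exponential moments, then $\Phi_F$ is convex on $\mathbb R$ [19, Theorem 1]. Free energies are convex and Lipschitz in $\zeta$. The theorem extends to them by conditioning on finitely many Gaussian coordinates and passing to the limit. Since $\Phi_F'(0)=\frac12\operatorname{Var}F$, for every real $q$,
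$$\mathbb EF\ge2\Phi_F(q)-\Phi_F(2q),\qquad\Phi_F(q)\ge\mathbb EF+\tfrac q2\operatorname{Var}F.\tag{S1}$$

**Superadditivity.** For $0\le q\le1$, the Markov property and Jensen's inequality make $\Phi_{H_t}(q)$ superadditive in $t$. It lies in $[-Dt/2,0]$. Define
$$v=\lim_{t\to\infty}\mathbb EH_t/t,\qquad\Lambda(q)=\lim_{t\to\infty}\Phi_{H_t}(q)/t-v .$$
Both limits are suprema. So $\Lambda$ is convex, nondecreasing and lower semicontinuous, with $\Lambda(0)=0$ and $\Lambda\le|v|$. As $e^{H_t}$ is an average of bridge terms,
$$\Phi_{G_t}(q)\le\Phi_{H_t}(q)\le t\,(v+\Lambda(q)).\tag{S2}$$
In particular $\delta(t):=vt-\mathbb EG_t\in[0,Dt/2]$.

**Switching off the noise.** Let $F$ have no path restriction, and let $F^\circ$ be obtained by deleting $\mathcal E_J$. Then $e^{F^\circ}$ is the expectation of $e^F$ over the noise in $J$. Also, $F-F^\circ$ is at least an average of $G_J(x,y)$ under a measure that does not depend on that noise. Jensen's inequality gives
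$$\Phi_{F^\circ}(q)+\mathbb EG_{|J|}\le\Phi_F(q)\le\Phi_{F^\circ}(q),\qquad0<q\le1.\tag{S3}$$

**Heat kernel comparison.** For $\tau\ge2$, completing the square gives
$$p_1(x-y)\le\tau^{d/2}e^{|x-x'|^2/\tau}\,p_\tau(x'-y).\tag{S4}$$

## 2. From the width to exponential moments

**Lemma 1.** *For $0<q\le1$ and $2\le\tau\le T/4$,*
$$\Phi_{G_T}(q)-vT\ge(T-2\tau)\Lambda(q)-2\delta(\tau)-Cq^{-1}\log(T/\tau)-C\log T .$$

*Proof.* Consider $n$ consecutive periods of length $T'=T-2\tau+2$. Switch off the noise in the first and last unit of each period. By (S3) this can only increase $\mathbb Ee^{qH_{nT'}}$.

Tile space with cubes of side $\ell=\sqrt{\tau/q}$ centered on $\ell\mathbb Z^d$. Apply (S4) at both ends of a period. Its propagator between the cubes centered at $x$ and $x'$ is then at most
$$e^{2b}p_T(x'-x)e^{G^\circ(x,x')},\qquad b=\tfrac d2\log\tau+\tfrac d{4q}.$$
Here $G^\circ$ is distributed as $G_T$ with the noise off during the first and last $\tau$ units. By (S3), $\Phi_{G^\circ}(q)\le\Phi_{G_T}(q)-2v\tau+2\delta(\tau)$.

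Sum over sequences of cubes, and use $(\sum a_i)^q\le\sum a_i^q$ and the independence of the periods:
$$\mathbb Ee^{qH_{nT'}}\le\Big[(\ell^de^{2b})^q\,\mathbb Ee^{qG^\circ}\sum_{x\in\ell\mathbb Z^d}e^{-q|x|^2/2T}\Big]^n .$$
The last sum is at most $(1+\sqrt{2\pi T/\tau})^d$. Take logarithms, divide by $nq$ and let $n\to\infty$. The left side tends to $T'(v+\Lambda(q))$, and rearranging gives the claim. ∎

**Lemma 2.** *For $t\ge1$, $0<q\le1$ and $F=H_t(0)$ or $G_t$,*
$$\Lambda(q)\le Cq^{1/\beta-1},\qquad0\le vt-\mathbb EF\le Ct^\beta,\qquad\operatorname{Var}F\le Ct^{2\beta}.$$
*Under (H−), also $\Lambda(q)\ge cq^{1/\beta-1}$.*

*Proof.* We use record scales, a device borrowed from [15]. Put
$$\sigma(t)=\inf\{\sigma\ge1:t\Lambda(1/\sigma)\le\sigma\},\qquad\bar\sigma(t)=t^\beta\max_{1\le s\le t}\sigma(s)/s^\beta .$$
Since $\Lambda(q)/q$ is nondecreasing, $\sigma(t)$ is nondecreasing and $\sigma(t)/\sqrt t$ is nonincreasing. So $\sigma$ is continuous and the maximum is attained. We have $\bar\sigma(t)\ge t^\beta$, and $\bar\sigma(\varepsilon t)\le\varepsilon^\beta\bar\sigma(t)$ for $1/t\le\varepsilon\le1$. Furthermore,
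$$t\Lambda(q)\le\sigma(t)\quad\text{for }q\le1/\sigma(t).\tag{S5}$$

*Step 1: mean and variance.* Fix $\varepsilon\le1/4$ with $4\varepsilon^\beta\le1/2$. Take $q=1/(2\bar\sigma(T))$ in the first inequality of (S1). Bound $\Phi_{G_T}(q)$ below by Lemma 1 with $\tau=\varepsilon T$, and $\Phi_{G_T}(2q)$ above by (S2) and (S5). For $T\ge2/\varepsilon$ this gives
$$\delta(T)\le4\delta(\varepsilon T)+C\bar\sigma(T).$$
Induction over scales yields $\delta\le C\bar\sigma$ on $[1,\infty)$. The second inequality of (S1), at $q=1/\bar\sigma$, then gives $\operatorname{Var}F\le2\bar\sigma(\delta+\bar\sigma)\le C\bar\sigma^2$.

*Step 2: $\bar\sigma(t)\le Ct^\beta$.* Let $T$ be large with $\sigma(T)=\bar\sigma(T)=:\sigma$. Take $q=M/\sigma$, where $M$ is a large constant. For $q'\in(1/\sigma,q]$ we have $T\Lambda(q')>1/q'$. Letting $q'\downarrow1/\sigma$ and using the monotonicity of $\Lambda(q)/q$, we get $T\Lambda(q)\ge M\sigma$.

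Lemma 1 with $\tau=T/4$ and Step 1 now give $\Phi_{H_T}(q)\ge vT+2\sigma$, once $M$ is large enough. So $Y=e^{q(H_T-vT)}$ has $\mathbb EY\ge e^{2M}$. On the other hand, (S2) and (S5) at time $T(2M)^{-1/\beta}$ give $\mathbb EY^2\le\exp[(2M)^{1/\beta}]$.

By the Paley-Zygmund inequality, $\mathbb P(H_T\ge vT+\sigma)\ge c$. Since $\mathbb EH_T\le vT$, it follows that $w(T)\ge c\sigma$, and (H+) gives $\sigma(T)\le CT^\beta$. The maximum defining $\bar\sigma(t)$ is attained either at such a $T$ or at a bounded one. Hence $\bar\sigma(t)\le Ct^\beta$. Together with (S5) and Step 1, this proves the three upper bounds.

*Step 3: the lower bound.* By (S1) and (S2), $\frac q2w(t)^2\le t\Lambda(q)+Ct^\beta$. Take $t=(M/q)^{1/\beta}$ with $M$ large, and apply (H−). ∎

From now on, for $\tau\ge2$ and $k\ge1$, we write
$$q=\tau^{-\beta},\qquad u=k\tau^\beta,\qquad r=k\tau^{1/z}.$$
Note that $r^2=k\tau u$ and $u=k^{1-\alpha}r^\alpha$. By Lemma 2, (S2), and (S1) at $-q$,
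$$\mathbb Ee^{q|F-vs|}\le e^{Ck}\qquad\text{for }F=H_s(0)\text{ or }G_s,\quad1\le s\le k\tau.\tag{S6}$$

## 3. Height differences

Fix $t\ge1$. For $s\le t$, let $f_s(y)$ be the free energy over $[s,t]$ of free paths started at $y$. It is stationary in $y$ and independent of the noise in $[0,s]$. Define
$$\hat H^s=\log(p_s*e^{f_s}),\qquad X^s=H-\hat H^s-vs .$$
For $s>t$ put $\hat H^s=0$ and $X^s=H-vt$. In both cases $\hat H^s(x)+|x|^2/2s$ is convex in $x$.

The next lemma bounds the effect of the noise in $[0,s]$, uniformly in $t$.

**Lemma 3.** *If $\tau\le s\le k\tau$, then $\mathbb P(|X^s(x)|>Cu)\le Ce^{-k}$. Moreover, for $s\le t$, $\mathbb E[e^{qX^s(0)}\mid f_s]\le e^{Ck}$ with probability at least $1-e^{-k}$.*

*Proof.* For $s\ge t$ use (S6). Otherwise take $x=0$ and write
$$X^s(0)=\log\int e^{G_{[0,s]}(0,y)-vs}\,\pi(dy),\qquad\pi(dy)\propto p_s(y)e^{f_s(y)}dy,\tag{S7}$$
with $\pi$ a probability measure. Jensen's inequality and (S6) give $\mathbb Ee^{-qX^s(0)}\le e^{Ck}$. By Markov's inequality, it remains only to prove the conditional bound.

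*One cube.* Switch off the noise in $[s-1,s]$, which can only increase the conditional moment. Call the resulting bridge free energy $G^\circ(y)$. Tile space with cubes $Q$ of side $\ell=\tau^{1/z}$. By shear invariance, the law of $\sup_QG^\circ$ does not depend on $Q$.

For the cube centered at the origin, (S4) gives $\sup_QG^\circ\le G'+C\tau^\beta$. Here $G'$ is distributed as $G_{s-1+\tau}$ with the noise off in the last $\tau$ units, and we used $\ell^2/s\le\ell^2/\tau=\tau^\beta$. By (S3), (S2) and Lemma 2, $\Phi_{G'}(q)\le vs+Cu$. Therefore
$$\mathbb E[e^{qX^s(0)}\mid f_s]\le e^{Ck}\sum_Q\pi(Q)^q .$$

*The sum over cubes.* For $\theta>0$ put
$$\Xi=\sum_{i=1}^d\log\left(\pi[e^{\theta y_i}]\,\pi[e^{-\theta y_i}]\right)\ge0 .$$
We have $p_s(y)e^{\theta y_i}=e^{\theta^2s/2}p_s(y-\theta se_i)$, and $\hat H^s$ is stationary. Hence $\mathbb E\,\Xi=d\theta^2s$ exactly. Choose $\theta^2=e^{-k}/(dqs)$, so that $q\Xi\le1$ with probability at least $1-e^{-k}$.

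Let $\bar y$ be the barycenter of $\pi$. Each of the numbers $\pi[e^{\pm\theta(y_i-\bar y_i)}]$ is at least $1$, and their product is $e^\Xi$. Thus $\pi(Q)\le\exp[\Xi-\theta\operatorname{dist}_\infty(\bar y,Q)]$. On the event $q\Xi\le1$,
$$\sum_Q\pi(Q)^q\le C\left(1+\frac1{q\theta\ell}\right)^d\le e^{Ck},$$
because $(q\theta\ell)^{-2}=de^ks/\tau\le dke^k$. ∎

**Lemma 4.** *For $t\ge1$ and $|x|\le r$, $\mathbb P(|H(x)-H(0)|>Cu)\le Ce^{-k}$.*

*Proof.* Write $x=ae$ with $|e|=1$ and $0<a\le r$. Put $\tau_j=(3/2)^j\tau$, $k_j=(4/3)^jk$ and $s_j=k_j\tau_j$, with the corresponding $u_j$ and $r_j$. Then
$$r_j/s_j=u_j/r_j=\tau_j^{-(1-\beta)/2}.$$
By Lemma 3, outside an event of probability $C\sum_je^{-k_j}\le Ce^{-k}$, we have $|X^{s_j}|\le Cu_j$ at the points $0$, $r_je$ and $r_{j-1}e$ for every $j\ge0$. Here $r_{-1}:=a$.

Consider the slopes $S_j=[\hat H^{s_j}(r_je)-\hat H^{s_j}(0)]/r_j$. Comparing $\hat H^{s_j}$ with $\hat H^{s_{j+1}}$ through $H$, and then using convexity, we find
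$$S_j\le\frac{\hat H^{s_{j+1}}(r_je)-\hat H^{s_{j+1}}(0)}{r_j}+\frac{Cu_{j+1}}{r_j}\le S_{j+1}+\frac{r_{j+1}}{2s_{j+1}}+\frac{Cu_{j+1}}{r_j}.$$
The error terms decay geometrically, and $S_j=0$ once $s_j\ge t$. Thus $S_0\le Cu/r$. One more use of convexity gives
$$H(x)-H(0)\le Cu+a\left(S_0+\frac r{2s_0}\right)\le Cu .$$
The opposite sign follows from stationarity. ∎

Taking $\tau=\max\{2,(l/k)^z\}$ yields, for $l,k\ge1$ and $|x|\le l$,
$$\mathbb P\left(|H(x)-H(0)|>C(k^{1-\alpha}l^\alpha+k)\right)\le Ce^{-k}.\tag{S8}$$

Let $\mathrm{osc}_l$ be the maximum minus the minimum of $H$ over a window of side $l$. Connect each pixel to a corner through the nested dyadic subgrids. Level $i\le\lceil\log_2l\rceil$ has at most $2^{di}$ links, of length at most $C2^{-i}l$. Apply (S8) to these links with $k+di$ in place of $k$, and sum over $i$:
$$\mathbb P\left(\mathrm{osc}_l>C\left[k^{1-\alpha}l^\alpha+(k+\log l)(1+\log l)\right]\right)\le Ce^{-k}.\tag{S9}$$
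The bracket is $O(k^{1-\alpha}l^\alpha)$ for $k\le\sqrt l$, and $O(kl^\alpha)$ for all $k\ge1$.

**Proof of the upper bounds in Theorem 1.** Each $V$ is at most $\mathrm{osc}_l$. For the tail, take $k=(y/C)^{1/(1-\alpha)}$ in (S9), noting that $1/(1-\alpha)\le3$. If $k<1$ the bound is trivial. For the moments, use the estimate valid for all $k$. ∎

## 4. Confinement

**Lemma 5.** *There are constants $C_1,k_1$ with the following property. Let $k\ge k_1$ and $\tau\le s\le\min(k\tau,t)$. Let $H^{\rm in}(x)$ be $H(x)$ restricted to paths that stay within $C_1r$ of $x$ during $[0,s]$. Then, outside an event of probability $Ce^{-k}$,*
$$0\le H(x)-H^{\rm in}(x)\le Ce^{-k}\le1 .$$

*Proof.* Take $x=0$. Let $I\subset[0,s]$ be a dyadic interval of generation $j\ge0$. Let $e$ be a signed coordinate vector, and $\Delta$ the increment of $e\cdot B$ over $I$. For a constant $M\ge1$ put
$$k_j=k+j,\qquad u_j=k_j\tau^\beta,\qquad a_j=M\sqrt{|I|u_j}\le Mk_j\tau^{1/z}.$$
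Use $\mathbf 1_{\Delta>a_j}\le e^{\theta(\Delta-a_j)}$ with $\theta=a_j/|I|$, and then the Cameron-Martin formula. Paths with $\Delta>a_j$ contribute at most $e^{-M^2u_j/2}e^{H^g}$ to $e^{H(0)}$. Here $H^g$ is the free energy in the noise sheared by $g(b)=\theta\,|I\cap[0,b]|\,e$.

After time $s$ we have $g=a_je$. So $H^g$ and $H(a_je)$ have the same joint law with the noise after time $s$. Apply Lemmas 3 and 4 with $Mk_j$ in place of $k$. Outside an event of probability $Ce^{-Mk_j}$,
$$H^g\le\hat H^s(a_je)+vs+CMu_j\le H(0)+C'Mu_j .$$
Fix $M$ with $M^2/2-C'M\ge1$. The polymer probability of $\{\Delta>a_j\}$ is then at most $e^{-u_j}\le e^{-k-j}$.

Generation $j$ has $2d\cdot2^j$ choices of $(I,e)$. Both the exceptional probabilities and the polymer probabilities therefore sum to at most $Ce^{-k}$. A path in none of the events $\{\Delta>a_j\}$ stays within $\sqrt d\sum_ja_j\le C_1r$ of the origin during $[0,s]$. ∎

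When $s=t$ we also have a moment version. For $k_1$ large, Lemmas 2 and 5 give $\mathbb P(H^{\rm in}\ge vt-Ct^\beta)\ge1/2$. So $\Phi_{H^{\rm in}}(t^{-\beta}/2)\ge vt-Ct^\beta$. Since $H^{\rm in}\le H$, we also have $\Phi_{H^{\rm in}}(t^{-\beta})\le vt+Ct^\beta$.

By (S1), $H^{\rm in}$ has mean $vt+O(t^\beta)$ and variance $O(t^{2\beta})$, and $\mathbb E\exp(|H^{\rm in}-vt|/t^\beta)\le C$. The Cauchy-Schwarz inequality on the exceptional event of Lemma 5 now gives
$$\|H(x)-H^{\rm in}(x)\|_p\le C_p\,t^\beta e^{-k/2p}\qquad(\tau\le t\le k\tau,\ k\ge k_1).\tag{S10}$$

## 5. Mounds and the lower tail bounds

**Lemma 6.** *Assume (H−). There are constants $C_3,k_0$ with the following property. Let $k_0\le k\le c\tau^{1/z}$, $s=k\tau\le t$ and $l\ge C_3r$. Suppose that either $s=t$ or $l=C_3r$. Then*
$$\mathbb P\left(w_2\ge cu^2(r/l)^d\right)\ge e^{-Ck}.$$

*Proof.* Place the origin at the central pixel. The constant $k_0$ is chosen last.

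*Step 1: a high point.* By (S7), concavity, and Lemmas 1 and 2,
$$\mathbb E[e^{qX^s(0)}\mid f_s]\ge\mathbb Ee^{q(G_s-vs)}\ge e^{ck-Ck^\beta}.$$
Apply Lemma 3 with $2^{-1/\beta}\tau$ and $2^{1/\beta}k$. It gives $\mathbb E[e^{2qX^s(0)}\mid f_s]\le e^{Ck}$ on an event $A$ determined by $f_s$, with $\mathbb P(A)\ge1-e^{-k}$. By the Paley-Zygmund inequality there are constants $c_0,C_2$ such that, on $A$,
$$\mathbb P(X^s(0)\ge8u_0\mid f_s)\ge e^{-C_2k},\qquad u_0:=c_0u\ge1 .$$

*Step 2: localizing the event.* Put $K=8C_2+1$. Use Lemma 5 with $Kk$ in place of $k$, so that the confinement radius is $R=C_1Kr$. Define
$$X^{\rm in}=H^{\rm in}-\hat H^s-vs,\qquad E=\{X^{\rm in}(0)\ge7u_0\}.$$
Call a pixel $y$ *far* if $|y|\ge3R$. Fix $C_3\ge1$ so that at least half of the pixels are far. Given $f_s$, the variables $X^{\rm in}(y)$ at far pixels are independent of $E$, because the noise has finite range.

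*Step 3: far pixels stay low.* Call $y$ *low* if $X^{\rm in}(y)\le u_0$ and $|\hat H^s(y)-\hat H^s(0)|\le u_0$.

Lemma 3, applied with a large fixed $k'$ and $\tau'=s/k'$, shows that $X^s(y)=O(s^\beta)$ with probability as close to one as we wish. If $s=t$, then $\hat H^s=0$. If $l=C_3r$, then (S8) shows in the same sense that $\hat H^s(y)-\hat H^s(0)=O(l^\alpha+s^\beta)$. Now $s^\beta=k^{\beta-1}u$ and, in the second case, $l^\alpha=C_3^\alpha k^{\alpha-1}u$. For large $k_0$, each pixel is therefore low with probability at least $31/32$.

Let $A'\subset A$ be the event that, in addition, the expected fraction of far pixels that are not low, given $f_s$, is at most $1/8$. By Markov's inequality, $\mathbb P(A')\ge1/2$. Step 1 and Lemma 5 give
$$\mathbb P(E\cap A')\ge\tfrac12e^{-C_2k}-Ce^{-Kk}\ge\tfrac14e^{-C_2k}.$$
Given $E\cap A'$, at least three quarters of the far pixels are low with probability at least $1/2$.

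*Step 4: the mound.* Outside an event of probability $Ce^{-Kk}$, two further properties hold:

- $H\le H^{\rm in}+1$ on at least three quarters of the far pixels, by Lemma 5 and Markov's inequality.
- $H$ oscillates by at most $u_0$ on a subwindow of side $\lceil\varepsilon r\rceil$ containing the origin, for a small constant $\varepsilon$. This follows from (S9), since $(Kk)^{1-\alpha}(\varepsilon r)^\alpha=K^{1-\alpha}\varepsilon^\alpha u$ and $Kk\le\sqrt{\varepsilon r}$.

With probability at least $e^{-C_2k}/16$, then, $H-\hat H^s(0)-vs$ is at least $6u_0$ on the subwindow and at most $3u_0$ on a quarter of the whole window. The claim follows from $w_2=\frac12l^{-2d}\sum_{x,y}(H(x)-H(y))^2$. ∎

**Proof of the lower bounds in Theorem 1.** For $k_0\le k\le l^{1/3}$, define $\tau$ by $l=C_3k\tau^{1/z}$. Then $k\tau\le l^z\le t$ and $u\asymp k^{1-\alpha}l^\alpha$, and $k\le c\tau^{1/z}$ for large $l$. Lemma 6 gives $w_2\ge cu^2$ with probability at least $e^{-Ck}$.

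By (S9) we may also require $\mathrm{osc}_l\le C'u$, losing at most half of this probability. The elementary inequality $w_2\le m_+m_-$ then gives $m_\pm\ge w_2/\mathrm{osc}_l\ge c'u$. Choose $k=\max\{k_0,Cy^{1/(1-\alpha)}\}$. The moment bounds follow from the case $y=1$. ∎

**Proof of Theorem 3(b).** Take $s=t$, so that $u=k^{1-\beta}t^\beta$ and $r=k^{(1-\beta)/2}\xi$. The threshold in Lemma 6 becomes $c\,t^{2\beta}k^{1/\kappa}/N$. It exceeds $2w(t)^2\ge2\mathbb Ew_2$ when $k=CN^\kappa$. The conditions of the lemma hold when $N$ is large and $N\le t^{1/4}$. ∎

## 6. Proof of Theorem 2

Write $t=k\tau$, so that $k=(r/\xi)^{z/(z-1)}$.

*Upper bound.* For $|x|\le C\xi$ use Lemma 2. Otherwise choose $k$ so that $|x|=3C_1r$. The condition $|x|\le ct$ ensures $\tau\ge2$. With $s=t$, the variables $H^{\rm in}(0)$ and $H^{\rm in}(x)$ are independent. So (S10) gives $C_s\le Ct^{2\beta}e^{-k/4}$.

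*Lower bound.* Let $k$ and $\tau$ exceed large constants, and let $|x|\le\varepsilon r$ with $\varepsilon$ small. Put $a=t/16$ and $F=\log(p_{a/2}*e^{f_a})(0)$. For $x'\in\{0,x\}$,
$$p_a(y-x')\ge2^{-d/2}e^{-|x|^2/a}p_{a/2}(y).$$
By Jensen's inequality, $H(x')\ge F-C-|x|^2/a+\Gamma_{x'}$. Here $\Gamma_{x'}$ is an average of $G_{[0,a]}(x',\cdot)$ under a measure determined by $f_a$. By (S6),
$$\mathbb E[\min(\Gamma_0,\Gamma_x)\mid f_a]\ge va-Ct^\beta .$$
Concavity gives $\Phi_F(q)\ge\Phi_{H_{t-a}}(q)$. Apply (S2) and Lemma 1, with $T=t-a$ and with $a$ as the shorter time. For $H_*=\min\{H(0),H(x)\}$ we obtain
$$\Phi_{H_*}(q)\ge vt+\tfrac{13}{16}t\Lambda(q)-Ct^\beta-C\tau^\beta-16\varepsilon^2u\ge vt+\tfrac34t\Lambda(q).$$
The last step uses $t\Lambda(q)\ge cu$ from Lemma 2.

Let $\psi(b)=e^{q(b-vt)/2}$. Then $\mathbb E[\psi(H(0))\psi(H(x))]\ge e^{3qt\Lambda(q)/4}$. By (S2) and convexity, $(\mathbb E\psi(H(0)))^2\le e^{qt\Lambda(q/2)}\le e^{qt\Lambda(q)/2}$. Since $qt\Lambda(q)\ge ck$, the covariance of $\psi(H(0))$ and $\psi(H(x))$ is at least $1$.

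We convert this into a bound on $C_s$ by positive association, as in [4]. Since $\rho\ge0$, both heights are increasing functions of $\zeta$. By the Harris inequality,
$$\Psi(b,b'):=\mathbb P(H(0)>b,\,H(x)>b')-\mathbb P(H(0)>b)\,\mathbb P(H(x)>b')\ge0 .$$
Hoeffding's identity gives $\iint\Psi=C_s$ and $\iint\psi'(b)\psi'(b')\Psi\ge1$. Apply the Cauchy-Schwarz inequality, and bound $\Psi$ by its first term:
$$1\le C_s\iint\psi'(b)^2\psi'(b')^2\,\Psi\le C_s\,(q/4)^2\,\mathbb Ee^{2q(H(0)-vt)}\le C_s\,q^2e^{Ck}.$$
Thus $C_s\ge\tau^{2\beta}e^{-Ck}\ge t^{2\beta}e^{-C'k}$. Finally, take $k$ to be the larger of a fixed constant and $(|x|/\varepsilon\xi)^{z/(z-1)}$. The condition $|x|\le ct$ keeps $\tau$ large. ∎

## 7. Proof of Theorem 3(a)

Let $Y=(H-\mathbb EH)/t^\beta$, and denote window averages by a bar. Then $w_2/t^{2\beta}=\overline{Y^2}-\overline Y^{\,2}$.

*Upper bound.* Consider a joint cumulant of $b$ variables, each of the form $Y(x_i)$ or $Y(x_i)^2$. It is bounded by $C_b$. If the points have diameter $L\ge C_b\xi$, they split into two groups at distance at least $L/b$.

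Replace $H$ by $H^{\rm in}$, with $\tau=s=t$ and confinement radius $L/3b$. The two groups become independent, so the cumulant vanishes. By (S10) and Hölder's inequality, the original cumulant is at most $C_be^{-c_bL/\xi}$ in absolute value. Summing over pixels, every joint cumulant of $b$ copies of $\overline Y$ or $\overline{Y^2}$ is $O(N^{1-b})$.

The Leonov-Shiryaev formula [21] writes the $n$th cumulant of $\overline{Y^2}-\overline Y^{\,2}$ as a finite sum of products of such cumulants. The sum runs over partitions whose blocks connect all $n$ arguments. Their block sizes satisfy $\sum(b_i-1)\ge n-1$, which proves the upper bound.

*Lower bound for $n=1$.* We have $\mathbb Ew_2=w(t)^2-t^{2\beta}\operatorname{Var}\overline Y\ge(c-C/N)t^{2\beta}$.

*Lower bound for $n=2$.* The cumulant bounds give $\operatorname{Var}(\overline Y^{\,2})=O(N^{-2})$. It therefore suffices to prove $\operatorname{Var}\overline{Y^2}\ge c/N$.

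Use the event $E$ from the proof of Lemma 6, with $s=t$ and a large fixed $k$. It has probability at least $e^{-C_2k}/4$ and depends only on the noise within $R+C$ of the origin. We estimate $\operatorname{Cov}(\sum_xY(x)^2,\mathbf 1_E)$ in two parts, with constants independent of $k$.

- *Pixels with $|x|\le3R$.* Given $E$, we have $H\ge vt+6u_0\ge\mathbb EH+6u_0$ on the subwindow with probability at least $1/2$. Any other pixel contributes at least $-C\,\mathbb P(E)$. The total is at least $\mathbb P(E)\,r^d(ck^{2-2\beta}-C)$.
- *Pixels with $|x|>3R$.* Apply (S10) with the same $\tau$ and with $k'=|x|/(3C_1\tau^{1/z})\ge Kk$. The confined variable is independent of $E$, so $|\operatorname{Cov}(Y(x)^2,\mathbf 1_E)|\le Ce^{-k'/4}$. These terms sum to at most $Cr^de^{-Kk/4}\le C\,\mathbb P(E)\,r^d$.

Fix $k$ so large that the covariance is at least $\mathbb P(E)r^d\ge c\xi^d$. The same bound holds for each translate of $E$ whose subwindow lies inside the window. There are at least $cN$ such translates with centers $3R$ apart, and they are independent. Bessel's inequality gives $\operatorname{Var}\sum_xY(x)^2\ge cN\xi^{2d}$, that is, $\operatorname{Var}\overline{Y^2}\ge c/N$. ∎
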